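# Critical parameter and critical law for the last invariant curve of the elliptical-oval billiard

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the last invariant spanning curve of the elliptical-oval billiard disappears. We first prove that a recently proposed expression for the critical deformation $\varepsilon_c$ is always a lower bound, decide exactly when it is attained, and replace the first-order approximation for deformations in phase by an exact formula. We then locate the last curve below the threshold. Its rotation number is asymptotic to $C(\varepsilon_c-\varepsilon)^{7/6}/|\ln(\varepsilon_c-\varepsilon)|$, with an explicit constant $C$. This follows from a law, governed by the complex zeros of the curvature, that holds for every analytic billiard losing convexity at nondegenerate flat points. All results are analytical.

**Invariant spanning curves separate the orbits that glide along the wall of a billiard from the rest of phase space. They exist while the curvature is positive and are absent once it vanishes. This criterion does not say how much of the gliding region is left shortly before the transition. We answer that question by following the particle through the almost flat parts of the wall. Each passage gives it an exponentially small kick, which the rest of the revolution amplifies. The balance between these two effects fixes the position of the last curve and produces the exponent $7/6$ with a logarithmic correction.**

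## I. Introduction

The dynamics of a billiard is set by the shape of its wall. Circles and ellipses are integrable, whereas the oval $R=1+\varepsilon\cos p\theta$ has a mixed phase space and loses its last spanning curve at $\varepsilon=1/(1+p^2)$. The elliptical-oval billiard [1,2] combines the two deformations:

$$R(\theta)=E(\theta)+\varepsilon\cos p\theta,\qquad E(\theta)=\frac{1-e^2}{1+e\cos q\theta}. \tag{1}$$

Da Fonseca, Hermes and Leonel [1] proposed that for $p\ne q$ its critical parameter is

$$\varepsilon_0(e)=\frac{(1-e)\,[1-e(q^2-1)]}{(1+e)(1+p^2)}. \tag{2}$$

For $p=q$ they gave the approximation $e+1/(1+p^2)$. Both expressions were compared with a numerical search based on Slater's theorem.

The link between curvature and spanning curves is due to Lazutkin [3] and Mather [4]. Gutkin and Katok [5] made Mather's result quantitative: convex caustics lie within distance $O(\mu)$ of the wall, where $\mu$ is the minimal curvature. This estimate and its extensions [6] are one-sided. Rays near a point of zero curvature were studied numerically in Ref. [7], and recent scaling studies of the oval [8] concern the integrable limit $\varepsilon\to0$. We know of no earlier determination of the rate at which the spanning curves disappear.

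Our main result gives this rate, including its constant. We also show that Eq. (2) is exact, for $e>0$, if and only if $q/\gcd(p,q)$ is even.

Several ideas come from earlier work. Martín, Ramírez-Ros and Tamarit-Sariol [9] proposed that complex zeros and singularities of the curvature control exponentially small effects near the wall. Our return map is analogous to the separatrix map [10]. The matching near a complex singularity and the use of the Borel transform follow the theory of separatrix splitting [11,12].

Section II introduces the mapping and states the critical law, and Section III treats $\varepsilon_c$. Sections IV and V estimate the kick from above and below. Section VI excludes curves farther from the wall. Section VII completes the proof, and Section VIII collects the conclusions.

## II. Model and mapping

A collision is described by the arc length $s$ and the angle $\alpha\in(0,\pi)$ with the tangent. A *spanning curve* is an invariant, noncontractible simple closed curve in this annulus. Let $\kappa$ be the curvature. We use three classical facts about smooth strictly convex tables.

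1. If $\kappa>0$ everywhere, spanning curves exist [3].
2. Spanning curves are uniformly Lipschitz graphs over $s$, and the mapping preserves the order of their points (Birkhoff's theorem; see [4]).
3. At each point of a spanning curve, the lengths $\ell_\pm$ of the two adjacent chords satisfy Mather's inequality [4]:

$$\frac{2\kappa}{\sin\alpha}\ge\frac1{\ell_-}+\frac1{\ell_+}. \tag{3}$$

Thus $\varepsilon_c$, the first deformation without spanning curves, is the first at which $\kappa$ has a zero. Time reversal exchanges the rotation numbers $\omega$ and $1-\omega$. The *last curve* is the one with the largest rotation number $\omega_*\le1/2$.

### A. The critical law

Consider any analytic family of tables with $\kappa>0$ for $\varepsilon<\varepsilon_c$. Assume that all zeros of $\kappa$ at $\varepsilon_c$ are double, and call them the flat points. Just below $\varepsilon_c$, the $j$th flat point splits into complex zeros $s_j,\bar s_j$, with $\operatorname{Im}s_j>0$. Lazutkin's coordinate is

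$$x(s)=\frac1\Lambda\int_0^s\kappa^{2/3}ds,\qquad \Lambda=\oint\kappa^{2/3}ds .$$

Write $x(s_j)=a_j+i\delta_j$ and $\delta=\min_j\delta_j$. Let $\mu_j$ be the local minimum of $\kappa$, and $\kappa_j''$ its second derivative in $s$ there. Taylor expansion gives

$$\delta_j\simeq\frac{B}{\Lambda}\sqrt{\frac{2}{\kappa_j''}}\;\mu_j^{7/6},\qquad B=\int_0^1(1-v^2)^{2/3}dv, \tag{4}$$

where $\simeq$ means that the ratio tends to one.

**Main result.** *As $\varepsilon\uparrow\varepsilon_c$,*

$$\boxed{\;\frac{2\pi\delta}{\omega_*}=\ln\frac1\delta+\ln\ln\frac1\delta+O(1)\;} \tag{5}$$

*and the last curve satisfies, uniformly in $s$,*

$$\alpha(s)\simeq\tfrac12\Lambda\,\omega_*\,\kappa(s)^{1/3}. \tag{6}$$

Below, $C$ and $c$ denote positive constants independent of $\varepsilon$.

### B. Short chords

Let $\vartheta$ be the tangent angle, so that $\vartheta'=\kappa$. For short chords the reflection law is

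$$T(s_n,s_{n+1})+T(s_n,s_{n-1})=0,\qquad T(s,s')=\frac{\int_s^{s'}\sin[\vartheta(\sigma)-\vartheta(s)]\,d\sigma}{\int_s^{s'}\cos[\vartheta(\sigma)-\vartheta(s)]\,d\sigma}. \tag{7}$$

This also makes sense for complex $s$. Suppose we magnify an arc whose turning angle tends to zero and whose rescaled curvature tends to $f''(w)$. Then Eq. (7) tends to

$$f[w_n,w_{n+1}]+f[w_n,w_{n-1}]-2f'(w_n)=0, \tag{8}$$

where brackets denote divided differences. Put $d_n=w_{n+1}-w_n$ and

$$P(v,w)=\partial_vf[v,w]=\int_0^1(1-\lambda)f''(v+\lambda(w-v))\,d\lambda .$$

Equation (8) becomes

$$u_n:=d_nP(w_n,w_{n+1})=d_{n-1}P(w_n,w_{n-1}). \tag{9}$$

The linearization $L$ of Eq. (8) has off-diagonal coefficients $u_{n+1}/d_n$ and $u_{n-1}/d_{n-1}$. Hence any two sequences $\xi,\eta$ satisfy

$$W_n-W_{n-1}=u_n(\xi L\eta-\eta L\xi)_n,\qquad W_n=\frac{u_nu_{n+1}}{d_n}(\xi_n\eta_{n+1}-\xi_{n+1}\eta_n). \tag{10}$$

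## III. Exact values of the critical parameter $\varepsilon_c$

Take $p,q\ge1$ and $0<e<1$. The curvature has the sign of $N=R^2+2R'^2-RR''$. At $\varepsilon=0$ this equals

$$N_0=E^3\,\frac{1-e(q^2-1)\cos q\theta}{1-e^2},$$

so we assume $e(q^2-1)<1$. Let $d=\gcd(p,q)$.

### A. When Eq. (2) is exact

Let $0\le\varepsilon\le\varepsilon_0(e)$, which ensures $R>0$. With $\beta=E'/E$, the inequality $R'^2/R\ge2\beta R'-\beta^2R$ gives

$$\frac NR\ge\frac{N_0}{E}+\varepsilon\left[(1+p^2-2\beta^2)\cos p\theta-4p\beta\sin p\theta\right]. \tag{11}$$

The bracket has modulus at most $(1+p^2)(1+\beta^2)$, because $(p^2-1)(p^2-3)\ge0$. Set $v=\cos q\theta$ and $D(v)=(1+ev)^2+e^2q^2(1-v^2)$. Then

$$(1+ev)^2\,\frac NR\ge(1+p^2)\left[\varepsilon_0D(1)-\varepsilon D(v)\right],$$

while

$$D(1)-D(v)=e(1-v)\left[2-e(q^2-1)(1+v)\right]\ge c(1-v).$$

So $N>0$ for $\varepsilon<\varepsilon_0$. At $\varepsilon_0$, any zero is double and has $\cos q\theta=1$. By Eq. (11) it also has $\cos p\theta=-1$, and these two conditions do give $N=0$. They are compatible exactly when $q/d$ is even. Therefore

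$$\varepsilon_c=\varepsilon_0(e)\ \text{ if $q/d$ is even},\qquad \varepsilon_c>\varepsilon_0(e)\ \text{ if $q/d$ is odd}. \tag{12}$$

### B. Deformations in phase

Let $q=kp$ with $k$ odd, which includes $p=q$. Assume

$$k^2e\left[1+q^2+\frac{6q^2e}{1-e}\right]<1+e(q^2-1). \tag{13}$$

Differentiation shows that $E-E''=Q(E)$, where

$$Q(E)=(1+q^2)E+\frac{q^2(2E^3-3E^2)}{1-e^2},\qquad Q(1\mp e)=(1+p^2)\varepsilon_0(\pm e).$$

Condition (13) forces $e<1/4$ for $q=1$ and $e<1/5$ otherwise. Thus $Q'$ is positive and increasing on $[1-e,1+e]$, and $R-R''>0$ at $\varepsilon=0$. Moreover,

$$1+e-E\le\frac{e(1+e)}{1-e}(1+\cos q\theta)\le\frac{k^2e(1+e)}{1-e}(1+\cos p\theta).$$

At $\varepsilon=\varepsilon_0(-e)$ this yields

$$R-R''\ge\left[Q(1+e)-\frac{k^2e(1+e)}{1-e}Q'(1+e)\right](1+\cos p\theta),$$

and the bracket is positive by Eq. (13). By linearity, $R-R''>0$ for all smaller $\varepsilon\ge0$. Also $R>0$, since $1-\partial_\theta^2$ has a positive Green function.

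Now $N\ge R(R-R'')$. At $\varepsilon_0(-e)$ both sides vanish where $\cos p\theta=-1$, and these zeros are double. Hence

$$\varepsilon_c=\frac{(1+e)\,[1+e(q^2-1)]}{(1-e)(1+p^2)}. \tag{14}$$

### C. Arbitrary $p$ and $q$

At $e=0$ the flat points are the double zeros given by $\cos p\theta=-1$. There $\partial_\varepsilon(N/R)=-(1+p^2)$ and $\partial_e(N/R)=-(1+q^2)\cos q\theta$. Apply the implicit function theorem to each local minimum and select the largest $\cos q\theta$. This gives

$$\varepsilon_c=\frac{1-\chi(1+q^2)e}{1+p^2}+O(e^2),\qquad \chi=\begin{cases}1,& q/d\text{ even},\\ \cos(\pi d/p),& q/d\text{ odd}.\end{cases} \tag{15}$$

For odd $q/d$, Eq. (2) therefore fails already at first order. For example, $p=2$, $q=1$ gives $\varepsilon_c=1/5+O(e^2)$.

The flat points are double, and $\delta\asymp(\varepsilon_c-\varepsilon)^{7/6}$, in all three situations: even $q/d$, the range (13), and any $p,q$ with small $e\ge0$.

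## IV. Passage through an almost flat point

### A. A uniform form of the mapping

Let $\mathcal A=\{a_j\}+\mathbb Z$, let $r(x)$ be the distance from $x$ to $\mathcal A\pm i\delta$, and put

$$\Omega=\{x:\ |\operatorname{Im}x|<\delta+c_0\operatorname{dist}(\operatorname{Re}x,\mathcal A)\},$$

with $c_0$ small. We claim that the steps $y_n=x_{n+1}-x_n$ obey

$$y_n=y_{n-1}+G(x_n,y_{n-1}),\qquad |G(x,y)|\le C\,\frac{|y|^4}{r(x)^3}, \tag{16}$$

where $G$ is holomorphic for $x\in\Omega$ and $|y|<c\,r(x)$.

We first continue $s(x)$ to $\Omega$. Away from the flat points this follows from the inverse function theorem. Near one of them, $\kappa=(s-s_j)(s-\bar s_j)k_j(s)$ with $k_j$ close to a positive constant. Consider the region

$$|\operatorname{Im}s|<\operatorname{Im}s_j+\tan(\pi/10)\,|\operatorname{Re}(s-s_j)|,\qquad |\operatorname{Re}(s-s_j)|<c .$$

Along its upper right edge, $\arg dx$ lies in $[7\pi/30,\pi/2]$ up to a small error. The image of this edge therefore misses $\Omega$, as do those of the other three slanted edges. The images of the vertical edges stay a fixed distance from $a_j$. So $x(s)$ is an unramified covering over the simply connected part of $\Omega$ near $a_j$, and can be inverted there.

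Next fix $s$, and let $\rho$ be its distance to the nearest zero of $\kappa$, capped by a small constant. On the disc of radius $\rho/2$, the ratio $|\kappa/\kappa(s)|$ is bounded above and below. Measure arc length, $T$ and $x$ in the units $\rho$, $\rho\kappa(s)$ and $\rho\kappa(s)^{2/3}$. All functions in Eq. (7) are then uniformly bounded and holomorphic on fixed discs.

With $\sigma=s'-s$ and $y=x(s')-x(s)$, the expansions

$$T=\tfrac12\kappa\sigma+\tfrac16\kappa'\sigma^2+\cdots,\qquad \tfrac12\Lambda\kappa^{1/3}y=\tfrac12\kappa\sigma+\tfrac16\kappa'\sigma^2+\cdots \tag{17}$$

show that $T$ has no quadratic term in $y$. Being odd in $y$ through third order, it gives $y_n-y_{n-1}=O(y_{n-1}^4)$ in these units. Finally, integrating $\kappa^{2/3}$ from $s$ to the nearest zero shows $r(x)\le C\rho|\kappa(s)|^{2/3}$. This proves Eq. (16).

### B. The passage map

Place a checkpoint midway between consecutive points of $\mathcal A$. On a fixed complex disc around it there are coordinates $t=x+O(y^2)$ and $J=y+O(y^3)$, real for real arguments, in which the mapping is

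$$(t,J)\mapsto(t+J,J)+O(J^{10}). \tag{18}$$

This is Lazutkin's normal form [3]. Each coefficient of $t$ and $J$, as polynomials in $y$, is found by one integration in $x$, so the bounds are uniform in $\varepsilon$.

Take a flat point with $a_j=0$ and neighboring checkpoints $x_-<0<x_+$. For a small step $\omega$, define

$$h=\frac\delta\omega,\qquad K=\frac1\omega\exp(-2\pi h).$$

Assume $2A\le h\le\ln(1/\omega)$, where $A$ is a large constant. Let $n_\pm$ be the integers nearest to $x_\pm/\omega$.

Start an orbit at time $n_-$ with $J=1/I$ and $t=(n_-+\psi)J$. At time $n_+$ write its coordinates as $J'=1/I'$ and $t'=(n_++\psi')J'$. This defines the passage map $S(\psi,I)=(\psi',I')$. We allow complex values with

$$|\operatorname{Re}\psi|\le3,\qquad H:=h-|\operatorname{Im}\psi|\ge A,\qquad|\omega I-1|\le1/h .$$

The points $(n+\psi)J$ lie in $\Omega$, at distance at least $c\omega(|n|+H)$ from its boundary. While the orbit stays within half that distance of them and $|y_n|<2\omega$, Eq. (16) gives $|G|\le C\omega(|n|+H)^{-3}$. Two summations bound the deviation by $C\omega(|n|+H)/H^2$, which closes the induction for large $A$.

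The same sums give, for $n\le0$,

$$y_n=J+O\!\left(\frac{\omega}{(|n|+H)^2}\right),\qquad x_n=(n+\psi)J+O\!\left(\frac{\omega}{|n|+H}\right). \tag{19}$$

For $n\ge0$ these estimates hold with $\psi',J'$. Comparing them at $n=0$ yields

$$|I'-I|\le\frac{C}{\omega H^2},\qquad|\psi'-\psi|\le Ch. \tag{20}$$

By Eq. (18), increasing $\psi$ by one amounts to one collision, up to an error $O(\omega^8)$ in $(\psi,I)$. Cauchy's estimate bounds $DS$ by $C/\omega$ on a slightly smaller domain. Thus $S-\mathrm{id}$ is 1-periodic in $\psi$ up to $O(\omega^7)$.

For real $\psi$, represent $\partial_\psi(S-\mathrm{id})$ by Cauchy's formula with kernel $\pi^2/\sin^2\pi(\zeta-\psi)$, on a centered rectangle of width $1$ and half-height $h-A-1$. The vertical sides cancel up to $O(\omega^6)$, and the horizontal sides contribute $O(K)$. Higher and mixed derivatives are treated in the same way. Pure $I$ derivatives are $O(1/h)$, by Eq. (20) with $H=h$. Hence, for real arguments with $|\omega I-1|\le1/(2h)$,

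$$|D^k(S-\mathrm{id})|\le C_k\,(K+1/h),\qquad k\ge1. \tag{21}$$

## V. Solution near a complex zero of the curvature

We now show that the kick is really of order $K$. Choose a flat point with $\delta_j=\delta$ and set $I=1/\omega$. We shall prove that, as $\varepsilon\uparrow\varepsilon_c$ and $h\to\infty$,

$$\int_0^1(I'-I)\exp(2\pi i\psi)\,d\psi=(C_*+o(1))K+O(\omega^6),\qquad C_*\ne0. \tag{22}$$

### A. Reduction to one dimension

Put $\psi=ih+z$ with $\operatorname{Im}z\le-A$, and $X_n=(x_n-i\delta)/\omega$. Since $\omega/\delta\to0$, the curvature is asymptotically linear around $s_j$ on this scale. For every limit orbit, $w_n=X_n^{3/5}$ therefore solves Eq. (8) with $f=w^3$.

By Eq. (19), $X_n-n\to z$ as $n\to-\infty$. As $n\to+\infty$,

$$X_n=V(z)\,[n+\mathcal H(z)]+O(1/n),\qquad X_{n+1}-X_n=V(z)+O(1/n^2),$$

where $V=\lim J'/\omega$.

The ratios $r_n=w_{n+1}/w_n$ satisfy $r_n^2+r_n+r_{n-1}^{-2}+r_{n-1}^{-1}=4$. Introduce

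$$\tau_n=\frac{9}{5(r_n^2+r_n-2)},\qquad v=\frac3{10}\,\frac{r_n+1}{r_n-1},\qquad a=\frac1{25},\qquad b=\frac1{10}.$$

The recurrence becomes

$$\tau_n=v-\frac12+\frac a{v-b},\qquad\tau_{n+1}=v+\frac12+\frac a{v+b}. \tag{23}$$

Thus $\tau_{n+1}=g(\tau_n)$, where $g(\tau)=\tau+1+O(\tau^{-2})$ is a real analytic germ at infinity.

We use the standard theory of such germs [13]. The Fatou coordinates $\Phi^\pm=\lim_{n\to\pm\infty}(g^n-n)$ are holomorphic for large $\tau$ with $|\arg(\pm\tau)|<3\pi/4$. Both are asymptotic to the unique formal solution

$$\Phi=\tau+\sum_{k\ge0}\varphi_k\tau^{-k-1}$$

of $\Phi\circ g=\Phi+1$. In a lower half-plane, $\Phi^+\circ(\Phi^-)^{-1}(z)=z+\sum_{k\ge1}c_k\exp(-2\pi ikz)$.

Expanding $r_n$ shows that $\tau_n-n$ tends to $z$ at $-\infty$ and to $\mathcal H(z)$ at $+\infty$. The limit orbit is therefore unique, and $\mathcal H=\Phi^+\circ(\Phi^-)^{-1}$.

By homogeneity, $w_n$ solves the linearized equation, as does $\partial_zw_n$. Their Wronskian (10) is constant. At both ends it is asymptotic to $-\frac{81}{25}(X_n/n)^3\partial_z\tau_n$, so

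$$V^3\,\mathcal H'=1 .$$

Now move the integral in Eq. (22) to $\operatorname{Im}\psi=h-A-1$. There $\omega(I'-I)\to(\mathcal H')^{1/3}-1$ uniformly. This gives Eq. (22) with $C_*=-2\pi ic_1/3$.

### B. The constant does not vanish

Suppose $c_1=0$. Since $g$ is real, $\Phi^+-\Phi^-=O(\exp(-4\pi|\tau|))$ on both halves of the imaginary axis. Cauchy's formula expresses $\varphi_k$, up to $O(C^k)$, as the integral of $\tau^k(\Phi^+-\Phi^-)/2\pi i$ along these rays. Hence $|\varphi_k|\le Ck!(4\pi)^{-k}$, and the Borel transform $\hat\varphi(\zeta)=\sum\varphi_k\zeta^k/k!$ converges for $|\zeta|<4\pi$.

Equation (23) gives $g^{-1}(\tau)=-g(-\tau)$, so $\Phi$ is odd and $\hat\varphi$ is even. The function

$$m(y)=-\sin(y/2)\,\hat\varphi(iy)$$

is then real and vanishes at $y=2\pi$.

Substitute Eq. (23) into $\Phi(\tau_{n+1})-\Phi(\tau_n)=1$, expand in powers of $a/(v\pm b)$, and take the Borel transform in $v$. The factors $(v\pm b)^{-k}$ become $\exp(\mp b\zeta)\zeta^{k-1}/(k-1)!$, and products become convolutions. At $\zeta=iy$ the result is

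$$m(y)=a\sin by-\int_0^y\frac{\sin[\eta/2+b(y-\eta)]}{\sin(\eta/2)}\sum_{k\ge1}\frac{(a\eta)^k(y-\eta)^{k-1}}{k!\,(k-1)!}\;m(\eta)\,d\eta .$$

For $0<\eta<y\le2\pi$, the quotient of sines lies between $0$ and $1+2b(y-\eta)/\eta$. The sum is at most $a\eta\exp(a\pi^2/2)<1.22\,a\eta$.

Initially $m>0$. As long as it stays nonnegative, the equation gives $m(\eta)\le ab\eta$, and therefore

$$m(y)\ge a\sin by-1.22\,a^2b\,\frac{1+b}{3}\,y^3\ge(0.93-0.71)\,aby>0 .$$

So $m$ cannot vanish on $(0,2\pi]$. This contradiction proves Eq. (22).

## VI. Absence of curves with steps of order $\delta$

Equation (22) requires $h\to\infty$. We must still exclude a spanning curve at bounded $h$, where the kick might vanish accidentally. We prove that, uniformly over spanning curves and up to time reversal, **the step $y$ at $\operatorname{Re}s_j$ is $o(\delta)$**, where $\delta_j=\delta$.

At this point Eq. (3) gives $\sin\alpha\le C\mu_j\ell_+$. After reversing time if necessary, $\alpha\to0$, and $\ell_+\to0$ because the limiting table is strictly convex. Since $\alpha\ge c\ell_+(\mu_j+\ell_+^2)$, we obtain $\ell_+\le C\sqrt{\mu_j}$.

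Rescale by $s=\operatorname{Re}s_j+w\operatorname{Im}s_j$. The mapping tends to Eq. (8) with

$$f=w^4+6w^2,\qquad P(v,w)=(v+w)^2+2v^2+6. \tag{24}$$

If the claim fails, the rescaled step at $w=0$ has a finite positive limit along some sequence of spanning curves. Apply Helly's selection theorem to their monotone collision maps. We obtain increasing orbits of the quartic model through every real point, none of which crosses another or its time shifts. We show that no such family exists.

### A. The family would be analytic and symmetric

Every increasing orbit is unbounded. Otherwise $\sum d_n<\infty$, and $u_{n+1}/u_n=1+O(d_n)$ would prevent $u_n\to0$. By Eq. (9), $d_n<d_{n-1}$ once $w_{n-1}\ge0$.

Put $X=\int_0^w(1+v^2)^{2/3}dv$ and $Y_n=X_{n+1}-X_n$. For large $\operatorname{Re}X$, the proof of Eq. (16) gives $|G|\le C|Y|^4/|X|^3$. Thus $X_n/Y_n$ grows by $1+o(1)$ per step. It follows that $Y_n$ has a positive limit $Y$ and that $X_n-nY$ converges.

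For fixed $Y$, the equation

$$X(t)=Yt+\sum_{k\ge1}k\,G\big(X(t+k),\,X(t+k)-X(t+k-1)\big)$$

is a contraction for bounded holomorphic $X(t)-Yt$ on a half-plane $\operatorname{Re}t\ge T_0$, with $T_0$ large. It yields a solution $w(t)\simeq c\,t^{3/7}$ there. The same contraction on sequences shows that every real orbit with limit $Y$ is $w(t+n)$ for some real $t$. Backward iteration extends $w$ analytically along $\mathbb R$.

Noncrossing orbits share the same forward limit, and likewise the same backward limit. These two limits agree, because the orbit through $0$ is odd. Our family is therefore $\{w(t+n)\}_{t\in\mathbb R}$, and it is invariant under $w_n\mapsto-w_{-n}$.

Noncrossing gives $w'\ge0$. A zero of $w'$ would propagate to all integer translates by $Lw'=0$, so $w'>0$. Normalize $t$ so that $w(0)=0$. Then $u_0$ is an even analytic function of $w_0$. In particular,

$$u_0>0\quad\text{when } w_0=i\xi \text{ and } \xi \text{ is small and real}. \tag{25}$$

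### B. An inequality for complex orbits

Call a complex orbit $(w_n)_{n\ge0}$ *admissible* if:

- it equals $w(t+n)$ for large $n$, with $\operatorname{Im}t>0$;
- $w_0=i\xi$ with $0<\xi\le1$, and $u_0>0$;
- for all $n\ge0$,

$$\operatorname{Re}d_n>0,\quad0<\operatorname{Im}w_{n+1}<1,\quad\arg w_{n+1}<\arg w_n,\quad|d_n|\le|w_{n+1}-i|. \tag{26}$$

We claim that every admissible orbit satisfies

$$\arg d_n<0,\qquad\arg u_{n+1}>0\qquad(n\ge0). \tag{27}$$

In this subsection, write three consecutive points as $z,x,y$, with steps $d_-,d_+$. Set $P_-=P(x,z)$, $P_0=P(x,x)$ and $P_+=P(x,y)$. By the integral formula for $P$, all its values here have argument in $(0,\pi/2)$. We use $d_-P_-=d_+P_+$ and the identities

$$P_--P(z,x)=2d_-(x+z),\qquad P(y,x)-P_+=2d_+(x+y),$$
$$P_0-P_-=d_-(3x+z),\qquad P_+-P_0=d_+(3x+y),$$
$$P_+-P_-=(d_-+d_+)(z+2x+y).$$

*(i) If $\arg P_-\le\arg P(z,x)$, then $\arg P_+<\arg P_-$.*

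The hypothesis gives $\arg[d_-(x+z)]\le\arg P_-$. Suppose $\arg P_+\ge\arg P_-$. Then $\arg d_+\le\arg d_-$, and the last identity gives $\arg(P_+-P_-)<\arg[d_-(x+z)]$. This forces $\arg P_+<\arg P_-$, a contradiction.

*(ii) If $\arg P_+\le\arg P_-$, then $\arg P(y,x)<\arg P_+$.*

Write $\beta=\arg P_+$ and $\gamma=\arg P_--\beta\ge0$. If the conclusion fails, then $\arg[d_+(x+y)]\ge\beta$. The identities imply

$$\arg P_0<\beta,\qquad\arg(P_0-P_-)>\beta-\gamma .$$

Put $\nu_\pm=2-d_-/(x\pm i)$. Then $6P_-/P_0=2+\nu_+\nu_-$, and Eq. (26) gives $|\nu_\pm-2|\le1$. Consequently

$$\operatorname{Re}(\nu_+\nu_-)\ge2\operatorname{Re}\nu_+-|\nu_+|\ge\tfrac12(3+|\nu_+|^2)-|\nu_+|\ge1 .$$

So $\operatorname{Re}(P_-/P_0)\ge1/2$, which means $|P_0-P_-|\le|P_-|$. Hence

$$\operatorname{Im}[P_0\exp(-i\beta)]\ge(|P_-|-|P_0-P_-|)\sin\gamma\ge0,$$

contradicting $\arg P_0<\beta$.

Now consider the arguments of $P(w_0,w_1),P(w_1,w_0),P(w_1,w_2),\dots$. By (i) and (ii), a nonpositive increment is followed only by negative ones. By Eq. (9), the increments are alternately those of $\arg u_n$ and of $-\arg d_n$. These two sequences start at zero and at a positive value, respectively, and both tend to zero. A nonpositive value at any $n\ge1$ would force a negative limit. This proves Eq. (27).

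In particular, $\xi<1$. Indeed, $w_0=i$ would give $u_1/u_0=(8i+3d_0)/(4i+d_0)$, whose imaginary part is negative.

### C. Continuation of the admissible orbits

Let $\mathcal T$ be the set of parameters $t$ of admissible orbits. On the strip $|\operatorname{Im}w|\le1$ we have $\operatorname{Re}P>0$, except at $(i,i)$ and $(-i,-i)$. Thus $v\mapsto f[v,w]$ is injective there, and $t$ determines the orbit. For bounded $t$, the asymptotics of $w$ and its derivatives give Eq. (26) for all large $n$, uniformly.

*Each point of $\mathcal T$ has an even number of branches.* By Eq. (27) and $\xi<1$, all the inequalities defining admissibility are strict. Locally, $\mathcal T$ is thus the common zero set of the harmonic functions $\operatorname{Re}w_0(t)$ and $\operatorname{Im}u_0(t)$. At least one is nonconstant, and its zero set is a finite union of analytic arcs through the point. On each arc the other vanishes identically or only at that point.

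*Exactly one branch ends at $t=0$.* By Eq. (25), it suffices to verify Eq. (26) along $t=w^{-1}(i\xi)$ for small $\xi>0$. Only the ordering of the arguments is not immediate. To first order it requires that $w(n)/w'(n)$ increase strictly. Euler's identity for the homogeneous parts of Eq. (8) gives $(Lw)_n=12(d_{n-1}-d_n)>0$ for $n\ge1$. So the Wronskian (10) of $w'(n)$ and $w(n)$ is positive at $n=0$ and increasing, as required.

*The set $\mathcal T$ is bounded.* Far to the right, the two other roots of the backward recurrence are close to $(-1\pm i\sqrt2)w$ and have negative real parts. Hence $w_n=w(t+n)$ whenever $\operatorname{Re}t+n\ge T_0$. Since $w_0$ is imaginary, $\operatorname{Re}t<T_0$. At the first such $n$, the condition $\operatorname{Im}w_n<1$ bounds $\operatorname{Im}t$. It follows that $|w_n|\le C$ and $|u_n|\ge c$.

It remains to bound this $n$. All steps lie in the fourth quadrant, so $\sum_{k<n}|d_k|\le C$. The points $\zeta_k=w_k-i$ lie in the closed fourth quadrant and increase in modulus. By Eq. (24), $P(i+\zeta,i+\zeta')/(2\zeta+\zeta')$ is Lipschitz and bounded away from zero in the region concerned. Therefore

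$$\left|\frac{u_{k+1}}{u_k}\right|\le(1+C|d_k|)\left|\frac{2\zeta_{k+1}+\zeta_k}{2\zeta_k+\zeta_{k+1}}\right|\le(1+C|d_k|)\left|\frac{\zeta_{k+1}}{\zeta_k}\right| .$$

Multiplying these inequalities gives $|u_k/\zeta_k|\ge c$ for $k\le n$. Thus $|d_k|\ge c|u_{k+1}/\zeta_{k+1}|$ is bounded below, which bounds $n$.

*The set $\mathcal T\cup\{0\}$ is closed.* Take a limit of admissible orbits. Backward induction with $\operatorname{Re}P>0$ shows that no $d_n$ or $u_n$ vanishes. Equations (9) and (27) give $-\pi/2<\arg d_n\le0$. If $\operatorname{Im}t>0$, then all $\operatorname{Im}w_n>0$ and $\arg d_0=-\arg P(w_0,w_1)<0$, which implies Eq. (26). If $t$ is real, the orbit is real, so $w_0=0$ and $t=0$.

We conclude that $\mathcal T\cup\{0\}$ is a finite graph with exactly one vertex of odd degree. This is impossible, since the sum of the degrees is even. The claim $y=o(\delta)$ follows.

## VII. Solution for the last invariant curve

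### A. Curves exist when $K$ is small

The function $K(\omega)$ increases on $(0,2\pi\delta)$. Choose $\omega$ in this interval with $K=K_0$, a small constant. Then $2\pi h\simeq\ln(1/\omega)$, and Section IV applies.

Near a checkpoint, the billiard map $F$ shifts $Z=(\psi,I)$, with $\psi=(t-a_j)I$, by $(1,0)+O(\omega^8)$. To make this shift exact, take a smooth bump function $\varrho\ge0$ that is positive on a $\psi$ interval of length two at the checkpoint. Replace $Z$ by

$$\tilde Z=\frac{\sum_n\varrho(\psi\circ F^n)\,[Z\circ F^n-(n,0)]}{\sum_n\varrho(\psi\circ F^n)} .$$

Then $\tilde Z\circ F=\tilde Z+(1,0)$, and $\tilde Z-Z=O(\omega^7)$ with any fixed number of derivatives. Taking the phase modulo one, each orbit crossing the checkpoint becomes one point of a cylinder.

A full revolution defines a smooth return map on this cylinder. It is composed of the passage maps and the shears $\psi\mapsto\psi-(a_{j+1}-a_j)I$. The intermediate values satisfy $\omega I-1=O(h^{-2})$, so Eq. (21) applies throughout. The derivatives of the return map thus differ from those of $(\psi-I,I)$ by $O(K_0+1/h)$.

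Every loop around the cylinder meets its image. To see this, lift the loop to an arc from a phase point $\mathbf z$ to $F\mathbf z$, and form $\int\cos\alpha\,ds-\ell(\mathbf z)$, where $\ell$ is the chord length. This quantity is preserved, because $F^*(\cos\alpha\,ds)-\cos\alpha\,ds=d\ell$. Its difference on two disjoint loops is the nonzero area between them.

In particular, the change of $I$ vanishes somewhere on the annulus $|I-1/\omega|\le1$. On that annulus the return map is therefore $O(K_0+1/h)$-close to $(\psi-I+\text{const},I)$, in any fixed $C^k$ norm.

Moser's twist theorem [14] states that a sufficiently $C^k$-small perturbation of such a twist, with this intersection property, has an invariant graph. Its orbits form a spanning curve of the billiard. By Eqs. (19) and (20), its rotation number is $\omega[1+O(h^{-2})]$.

### B. No curve exists when $K$ is large

Consider the last curve and a flat point with $\delta_j=\delta$. By Section VI, the orbit through $\operatorname{Re}s_j$ has step $o(\delta)$. Summing Eq. (16) shows that its steps stay asymptotically equal during one revolution in either direction.

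Let $\omega$ now be its value of $J$ at the preceding checkpoint. Then $\omega\simeq\omega_*$ and $h\to\infty$. Subsection A ensures $h\le\ln(1/\omega)$.

Any two orbits on the curve remain interlaced. They make at least $c/\omega$ collisions near a checkpoint while staying within $O(\omega)$ of each other. By Eq. (18), their values of $J$ differ by $O(\omega^2)$. Hence $I$ varies by only $O(1)$ along the curve, and so does $I'$ at the next checkpoint.

The curve contains every phase $\psi\in[0,1]$, and $\partial_II'=O(1)$ by Eq. (20). Thus $I'(\psi,1/\omega)$ has bounded oscillation in $\psi$. Equation (22) now forces $K\le C$. Equations (19) and (20) also show that all steps on the curve, and hence $\omega_*$, equal $\omega[1+O(h^{-2})]$.

### C. The resulting law

A relative change $O(h^{-2})$ in $\omega$ multiplies $K$ by $1+o(1)$. The two bounds therefore give

$$c\le\frac1{\omega_*}\exp\!\left(-\frac{2\pi\delta}{\omega_*}\right)\le C .$$

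With $v=2\pi\delta/\omega_*\to\infty$, this reads $v-\ln v=\ln(1/\delta)+O(1)$, which is Eq. (5). Equation (6) follows from Eq. (17). The main result is proved.

For the oval, for even $q/d$, and in the range (13), all flat points are equivalent and satisfy $R'=0$ and $R''=R$. With $\Delta=\varepsilon_c-\varepsilon$,

$$\mu\simeq\frac{(1+p^2)\Delta}{R^2},\qquad\kappa''=\frac{5R-R''''}{R^4}.$$

Equations (4) and (5) become

$$\omega_*\simeq\frac{12\sqrt2\,\pi B\,(1+p^2)^{7/6}}{7\,\Lambda\,R^{1/3}\sqrt{5R-R''''}}\;\frac{\Delta^{7/6}}{\ln(1/\Delta)}. \tag{28}$$

Here $\Lambda$ is evaluated at $\varepsilon_c$, and $R$ and its $\theta$ derivatives at a flat point. By Eq. (6), the invariant area $\int\sin\alpha\,d\alpha\,ds$ between the wall and the last curve is asymptotic to

$$\frac{\Lambda^3\omega_*^2}{8}\asymp\frac{\Delta^{7/3}}{\ln^2(1/\Delta)} .$$

## VIII. Summary and conclusions

The expression proposed in Ref. [1] is a lower bound for $\varepsilon_c$, attained for $e>0$ exactly when $q/\gcd(p,q)$ is even. When $q$ is an odd multiple of $p$, the exact threshold in the range (13) is Eq. (14). Equation (15) gives the first-order shift for all $p$ and $q$. We have no closed form in the remaining cases.

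Below the threshold, the last spanning curve obeys Eq. (5) in every analytic family whose flat points are double zeros of the curvature. In the elliptical-oval cases of Section III, its rotation number vanishes with exponent $7/6$ and the area beneath it with exponent $7/3$, both with logarithmic corrections. The collision angle at the flattest point has exact order $\mu^{3/2}/\ln(1/\mu)$.

These results concern spanning curves only, and their absence does not by itself exclude stability islands. The bounded term in Eq. (5) and the case of more degenerate flat points are left open.

## References

1. A. K. P. da Fonseca, J. D. V. Hermes and E. D. Leonel, "Critical parameters of an oval billiard with an elliptical component," arXiv:2605.00145 (2026).
2. D. F. M. Oliveira and E. D. Leonel, Commun. Nonlinear Sci. Numer. Simul. **15**, 1092 (2010).
3. V. F. Lazutkin, "The existence of caustics for a billiard problem in a convex domain," Math. USSR-Izv. **7**, 185 (1973).
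4. J. N. Mather, "Glancing billiards," Ergodic Theory Dynam. Systems **2**, 397 (1982).
5. E. Gutkin and A. Katok, "Caustics for inner and outer billiards," Commun. Math. Phys. **173**, 101 (1995).
6. D. I. Florentin, Y. Ostrover and D. Rosen, "Caustic-free regions for billiards on surfaces of constant curvature," arXiv:2102.04914 (2021).
7. A. I. Lanin and M. M. Popov, J. Soviet Math. **20**, 1840 (1982).
8. M. A. M. de Almeida and E. D. Leonel, "Geometry, resonance selection and critical scaling in oval billiards," arXiv:2612.25013 (2026); E. D. Leonel *et al.*, Phys. Rev. E **113**, 054220 (2026).
9. P. Martín, R. Ramírez-Ros and A. Tamarit-Sariol, "Exponentially small asymptotic formulas for the length spectrum in some billiard tables," arXiv:1504.08243 (2015).
10. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
11. V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).
12. V. Gelfreich and D. Sauzin, Ann. Inst. Fourier **51**, 513 (2001).
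13. D. Sauzin, "Introduction to 1-summability and resurgence," arXiv:1405.0356 (2014); A. Dudko and D. Sauzin, "On the resurgent approach to Écalle–Voronin's invariants," arXiv:1307.8095 (2013).
14. J. Moser, "On invariant curves of area-preserving mappings of an annulus," Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).
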